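\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand\CC{\mathbb C}
\newcommand\RR{\mathbb R}
\newcommand\ZZ{\mathbb Z}
\newcommand\U{\mathrm U}
\newcommand\SU{\mathrm{SU}}
\newcommand\ii{\mathrm i}
\newcommand\lieg{\mathfrak g}
\newcommand\liek{\mathfrak k}
\newcommand\liep{\mathfrak p}
\newcommand\lieq{\mathfrak q}
\newcommand\cC{\mathcal C}
\newcommand\cF{\mathcal F}
\newcommand\cE{\mathcal E}
\newcommand\End{\operatorname{End}}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\Ad{\operatorname{Ad}}
\newcommand\tr{\operatorname{tr}}
\newcommand\diag{\operatorname{diag}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\title[Spherical functions of arbitrary type]{Matrix valued spherical functions of arbitrary type on the symmetric spaces of rank one}
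\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the hypergeometric form of the matrix valued spherical functions on all Riemannian symmetric spaces of rank one, with no restriction on the $K$-type or on multiplicities. Up to an elementary factor, each entry is a single function ${}_{p+2}F_{p+1}$ with three explicit parameters and $p$ pairs of parameters that differ by one. We give an explicit bound for $p$ and show that it is attained. For the complex projective and hyperbolic spaces of every dimension we compute all the entries in closed form. For the complex projective plane this settles two conjectures of Gr\"unbaum, Pacharoni and Tirao. The first is true. The second is true exactly when its normalizing constant, which we evaluate, is not zero.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

Let $G/K$ be a compact symmetric space of rank one. A spherical function of a given $K$-type is determined by its values on a one parameter subgroup $a(\theta)$, and for the trivial type it is a Gauss hypergeometric function of $t=\cos^2\theta$. Gr\"unbaum, Pacharoni and Tirao \cite{GPT} studied all types for the pair $(\SU(3),\U(2))$. They found entries of the form
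\begin{equation}\label{defF}
\cF(a,b;c;P;t)=\sum_{j\ge0}\frac{(a)_j(b)_j}{j!\,(c)_j}\,P(j)\,t^j,
\end{equation}
with $P$ a polynomial. If $P$ has degree $p$ and nonzero roots $-s_1,\dots,-s_p$, this series is
\[
P(0)\;{}_{p+2}F_{p+1}\left(\begin{smallmatrix}a,\;b,\;s_1+1,\dots,s_p+1\\ c,\;s_1,\dots,s_p\end{smallmatrix};t\right),
\]
where, as in \cite{GPT}, the quotient $(s+1)_j/(s)_j$ means $(s+j)/s$. Their Conjecture 11.1 says that this form always occurs. Their Conjecture 11.2 predicts $a$, $b$, $c$ and $p$ for a large family of types. They checked both by computer for types of dimension at most eleven.

We prove a theorem of this kind for every space of rank one and every type. It is most explicit for $P_N(\CC)$, $N\ge2$, where $G=\U(N+1)$ and $K=\U(N)\times\U(1)$. Let $\lambda$, $\mu$, $\nu$ be interlacing highest weights of $\U(N+1)$, $\U(N)$, $\U(N-1)$, and let $|\lambda|$ denote the sum of the coordinates of $\lambda$. The pair $(\lambda,\mu)$ defines an irreducible spherical function, and all of them arise in this way. At the rotation $a(\theta)$ of the last two coordinates, this function acts on the $\U(N-1)$-component $\nu$ by a scalar $\phi(\theta)$. Put
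\begin{equation}\label{param}
\begin{gathered}
\ell=\mu_1-\mu_N,\qquad \delta=\sum_{i=1}^{N-1}|\lambda_{i+1}-\nu_i|,\qquad m=2|\mu|-|\lambda|-|\nu|,\\
p=\ell-\delta,\qquad d=\tfrac12(\lambda_1-\lambda_{N+1}-\delta-|m|),\qquad b=d+\delta+|m|+N.
\end{gathered}
\end{equation}

\begin{thm}\label{mainC}
For all $N\ge2$ and all $\lambda,\mu,\nu$ there is a polynomial $P$ of degree at most $p$ such that
\[
\phi(\theta)=(\cos\theta)^{|m|}\,\cF(-d,b;|m|+1;P;\cos^2\theta).
\]
If $d\ge p$, then $P$ is unique and has degree exactly $p$.
\end{thm}

The proof makes no attempt to solve the differential equations of \cite{GPT}. In Section \ref{sec:sph} we attach to each representation of $G$ a leading term, and we introduce a distance between representations of the centralizer $M$ of $a(\theta)$ in $K$. In Section \ref{sec:prelim} we observe that a terminating series \eqref{defF} has $\deg P\le p$ exactly when it is a combination of $p+1$ consecutive Jacobi polynomials. This turns the conjectures into orthogonality relations. In Section \ref{sec:ext} we construct the equivariant functions on $G$ against which these relations are tested.

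Section \ref{sec:inner} contains the main result, Theorem \ref{main}. It gives the form \eqref{defF} for the spheres and for the real, complex, quaternionic and octonionic projective spaces. The parameters $a$, $b$, $c$ and the bound on $\deg P$ are explicit, and spherical functions of height greater than one are included. Section \ref{sec:dual} extends the theorem to the noncompact duals.

In Section \ref{sec:CPN} we return to $P_N(\CC)$, prove Theorem \ref{mainC}, and compute $\phi$ and $P$ in closed form (Theorems \ref{thmQ} and \ref{thmP}). In Section \ref{sec:plane} we take $N=2$ and settle the two conjectures. The second one needs a small correction, because the constant by which it normalizes can vanish. We evaluate this constant as a terminating ${}_4F_3(1)$. This also gives the eigenvectors of the matrix $L$ of \cite[Section 10]{GPT}, which are listed there only in dimensions up to three.

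Several cases have been treated since \cite{GPT}. Rom\'an and Tirao \cite{RT} expressed the spherical functions of $\SU(3)$ and $\SU(2,1)$ through a matrix valued hypergeometric function. Pacharoni and Tirao \cite{PT} did so for the one-step types of $P_N(\CC)$. The three dimensional sphere is treated in \cite{PTZ}, and the fundamental types of all spheres in \cite{TZ}. Heckman and van Pruijssen \cite{HP} constructed matrix orthogonal polynomials from the multiplicity free systems of rank one; see also \cite{PR}. Neretin \cite{Ne} proved that $K$-finite matrix elements can be reached from scalar hypergeometric functions by finitely many operations, and Buri\'c and Schomerus \cite{BS} use shift operators to a similar end. We know of no earlier proof of the conjectures.

The closest precedent for our orthogonality statement is due to Koelink, Rom\'an and Zudilin \cite{KRZ}. They expand matrix Gegenbauer polynomials in a bounded number of scalar ones. Some of our tools are classical. The description of representations by leading terms is that of Kostant and Camporesi, see \cite{Ca,HP}. Proposition \ref{triang} refines a triangularity argument of Vretare \cite{Vr}. The multiple sum in Proposition \ref{GG} is a form of the Gelfand--Graev formula \cite{GG}; see also \cite{KG,VK}. Its number of terms grows with $\lambda_1$, and the new point is its reduction to a single series of bounded order.

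We obtain a closed formula for $P$ only for the complex spaces. For the other spaces Theorem \ref{main} reduces each entry to its first $p+1$ Taylor coefficients, and we do not have a closed formula for these.

\section{Spherical functions}\label{sec:sph}

From now on $(G,K)$ is one of the following pairs, with $N\ge2$.
\[
\begin{array}{c|c|c|c|c}
G/K&G&K&m_1&m_2\\ \hline
S^N&\mathrm{Spin}(N+1)&\mathrm{Spin}(N)&0&N-1\\
P_N(\RR)&\mathrm{SO}(N+1)&\mathrm S(\mathrm O(N)\times\mathrm O(1))&N-1&0\\
P_N(\CC)&\U(N+1)&\U(N)\times\U(1)&2N-2&1\\
P_N(\mathbb H)&\mathrm{Sp}(N+1)&\mathrm{Sp}(N)\times\mathrm{Sp}(1)&4N-4&3\\
P_2(\mathbb O)&F_4&\mathrm{Spin}(9)&8&7
\end{array}
\]
The spherical functions of $\SU(N+1)$ are the restrictions of those of $\U(N+1)$.

Let $\lieg=\liek\oplus\liep$ be the Cartan decomposition. For $H\in\liep$ let $\lieg_j\subset\lieg_\CC$ be the eigenspace of $-\ii\operatorname{ad}H$ with eigenvalue $j$. We choose $H$ so that the nonzero eigenvalues lie among $\pm1,\pm2$ and $\dim\lieg_j=m_j$ for $j=1,2$. We fix an invariant inner product on $\lieg$ with $\|H\|=1$. Let $a(\theta)=\exp\theta H$, and let $M$ be the centralizer of $H$ in $K$.

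We use the following standard facts (see \cite{He}). We have $a(\pi)\in M$ and $a(2\pi)=1$. Each $K\times K$-orbit in $G$ contains exactly one $a(\theta)$ with $0\le\theta\le\pi/2$. For $0<\theta<\pi/2$ the stabilizer of $a(\theta)$ is the diagonal copy of $M$.

Fix an irreducible unitary representation $(V,\tau)$ of $K$. Let $\cC$ be the space of smooth functions $f:G\to\End(V)$ such that $f(k_1gk_2)=\tau(k_1)f(g)\tau(k_2)$ for $k_1,k_2\in K$. We write $f(\theta)$ for $f(a(\theta))$. This function takes values in
\[
W=\End_M(V)=\bigoplus_{\nu\in\hat M}W_\nu ,
\]
where $W_\nu$ consists of the elements supported on the $\nu$-isotypic component of $V$. We give $W$ the inner product $(S,T)=\tr(ST^*)$.

For an irreducible representation $(V_\lambda,\pi_\lambda)$ of $G$, let $\cC_\lambda\subset\cC$ be spanned by the functions $\iota^*\pi_\lambda(g)\iota'$ with $\iota,\iota'\in\Hom_K(V,V_\lambda)$. Every irreducible spherical function of type $\tau$ is the compression of some $\pi_\lambda$ to its $\tau$-isotypic component \cite{Ti}. It is therefore a square array of elements of $\cC_\lambda$, and it suffices to describe these.

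Let $V_\lambda[j]$ be the subspace on which $a(\theta)$ acts by $e^{\ii j\theta}$, and let $D_\lambda$ be the largest $j$ with $V_\lambda[j]\ne0$. By highest weight theory $V_\lambda[D_\lambda]$ is an irreducible $M$-module $\sigma_\lambda$, and the pair $(D_\lambda,\sigma_\lambda)$ determines $\lambda$. Moreover
\begin{equation}\label{gen}
V_\lambda=U(\lieg_{-1}\oplus\lieg_{-2})\,V_\lambda[D_\lambda]=U(\liek_\CC)\,V_\lambda[D_\lambda],
\end{equation}
the second equality coming from $\lieg_\CC=\liek_\CC\oplus\CC H\oplus\lieg_1\oplus\lieg_2$.

\begin{defn}
For $\sigma,\nu\in\hat M$ let $\delta(\sigma,\nu)$ be the least value of $j_1+\dots+j_r$, with $r\ge0$ and $j_i\in\{1,2\}$, such that $\nu$ occurs in $\sigma\otimes\lieg_{j_1}\otimes\dots\otimes\lieg_{j_r}$. It is $\infty$ if there is no such product. For $0\ne T\in W$ let $\delta(\sigma,T)$ be the minimum of $\delta(\sigma,\nu)$ over those $\nu$ for which $T$ has a nonzero component in $W_\nu$.
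\end{defn}

The Cartan involution and the invariant form give $M$-isomorphisms $\lieg_j\simeq\lieg_{-j}\simeq\lieg_j^*$. Hence $\delta$ is symmetric. It also satisfies the triangle inequality, and it vanishes only on the diagonal.

\begin{lem}\label{lead}
Suppose $\cC_\lambda\neq0$ and put $D=D_\lambda$, $\sigma=\sigma_\lambda$. For $f\in\cC_\lambda$ write $f(\theta)=\sum_j\hat f(j)e^{\ii j\theta}$.
\begin{enumerate}
\item[i)] The component of $\hat f(j)$ in $W_\nu$ vanishes unless $j\le D-\delta(\sigma,\nu)$.
\item[ii)] The map $f\mapsto\hat f(D)$ is an injection of $\cC_\lambda$ into $W_\sigma$.
\item[iii)] If $\nu$ occurs in $V$, then $\delta(\sigma,\nu)$ is finite and $a(\pi)$ acts on $\nu$ by $(-1)^{D-\delta(\sigma,\nu)}$.
\end{enumerate}
\end{lem}

\begin{proof}
By the first equality in \eqref{gen}, $\nu$ can occur in $V_\lambda[j]$ only if $\delta(\sigma,\nu)\le D-j$. This gives i) and the finiteness in iii). The rest of iii) holds because $a(\pi)$ acts by $(-1)^D$ on $\sigma$ and by $(-1)^j$ on $\lieg_j$.

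Let $\Pi$ be the orthogonal projection onto $V_\lambda[D]$, and let $\iota\in\Hom_K(V,V_\lambda)$. If $\Pi\iota=0$, then the $K$-stable space $\iota(V)$ is orthogonal to $V_\lambda[D]$, so $\iota=0$ by the second equality in \eqref{gen}. Thus a basis $\{\iota_r\}$ of $\Hom_K(V,V_\lambda)$ gives independent $M$-maps $\Pi\iota_r:V\to V_\lambda[D]$. By Schur's lemma the products $(\Pi\iota_r)^*(\Pi\iota_s)$ are independent elements of $W_\sigma$. They are the coefficients of $e^{\ii D\theta}$ in the functions $\iota_r^*\pi_\lambda\iota_s$, which proves ii).
\end{proof}

\section{Preliminaries}\label{sec:prelim}

We shall often use the following identity, valid for a polynomial $R$ of degree at most $d$:
\begin{equation}\label{diff}
\sum_{j=0}^d\frac{(-d)_j}{j!}R(j)=(-1)^d\,d!\times(\text{coefficient of $j^d$ in $R$}).
\end{equation}

\begin{lem}\label{quasi}
Let $\alpha,\beta>-1$, let $d\ge0$ and $p$ be integers, and suppose that $b=d-p+\alpha+\beta+1$ is positive. For a polynomial $h$ of degree at most $d$ the following are equivalent.
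\begin{enumerate}
\item[i)] $\int_0^1h(t)\,t^{\beta+i}(1-t)^\alpha dt=0$ for all integers $0\le i<d-p$.
\item[ii)] $h(t)=\cF(-d,b;\beta+1;P;t)$ with $\deg P\le p$.
\item[iii)] $h(t)=\cF(-d,b;\alpha+1;Q;1-t)$ with $\deg Q\le p$.
\end{enumerate}
Suppose they hold and $0\le p\le d$. Then $P$ and $Q$ are unique. If also $\alpha>0$, then $\int_0^1h(t)t^\beta(1-t)^{\alpha-1}dt$ is a nonzero multiple of the coefficient of $j^p$ in $P$.
\end{lem}

\begin{proof}
The map $P\mapsto\cF(-d,b;\beta+1;P;t)$ is a linear bijection of the space of polynomials of degree at most $d$ onto itself. For $p<0$ each condition says that $h=0$, and for $p\ge d$ each is empty. Let $0\le p<d$. If $h$ corresponds to $P$, the beta integral shows that the integral in i) equals
\[
\frac{\Gamma(\alpha+1)\Gamma(\beta+1)}{\Gamma(b)}\sum_{j=0}^d\frac{(-d)_j}{j!}\,(j+\beta+1)_i\,(j+\alpha+\beta+2+i)_{d-p-1-i}\,P(j).
\]
By \eqref{diff} this vanishes when $\deg P\le p$. So ii) implies i). Both conditions define spaces of dimension $p+1$, hence they are equivalent. The substitution $t\mapsto1-t$ shows that i) is equivalent to iii). Finally, the last integral of the lemma equals
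\[
\frac{\Gamma(\alpha)\Gamma(\beta+1)}{\Gamma(b)}\sum_{j=0}^d\frac{(-d)_j}{j!}\,(j+\alpha+\beta+1)_{d-p}\,P(j),
\]
and \eqref{diff} applies again.
\end{proof}

Condition i) is the classical notion of quasi-orthogonality. It says that $h$ is a combination of the Jacobi polynomials $P^{(\alpha,\beta)}_{j}(2t-1)$ with $d-p\le j\le d$.

\begin{rem}
Let $P\ne0$, and let $r\ge0$ be the least integer with $P(r)\ne0$. Write $P(j)=j(j-1)\cdots(j-r+1)P_1(j-r)$. Then $P_1(0)\ne0$ and
\begin{equation}\label{shift}
\cF(a,b;c;P;t)=\frac{(a)_r(b)_r}{(c)_r}\,t^r\,\cF(a+r,b+r;c+r;P_1;t).
\end{equation}
So \eqref{defF} is always a monomial times a single ${}_{q+2}F_{q+1}$ with $q\le\deg P$.
\end{rem}

\section{Extension to $G$}\label{sec:ext}

The two exceptional $K\times K$-orbits pass through $a_i=a(\theta_i)$, where $\theta_0=0$ and $\theta_1=\pi/2$. For $i=0,1$ put
\[
K_i=K\cap a_i^{-1}Ka_i,\qquad \lieq_i=\liep\cap\Ad(a_i)^{-1}\liep .
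\]
These are the stabilizer of $a_i$ and the normal space to its orbit. By the slice theorem, the map $(k_1,k_2,Y)\mapsto k_1a_i\exp(Y)k_2^{-1}$ identifies a neighborhood of $Ka_iK$ with $(K\times K)\times_{K_i}\mathcal U$, where $\mathcal U$ is a ball in $\lieq_i$. The group $K_i$ is transitive on the unit sphere of $\lieq_i$, and the stabilizer of $H$ is $M$.

Let $K_i$ act on $\End(V)$ by $k\cdot T=\tau(a_ika_i^{-1})T\tau(k)^{-1}$. Then $T\in W$ corresponds to the equivariant function $\Ad(k)H\mapsto k\cdot T$ on the unit sphere of $\lieq_i$. This correspondence is an isometry onto the space of equivariant functions. Expanding in spherical harmonics, we get two orthogonal decompositions
\[
W=\bigoplus_{e\ge0}W^0_e=\bigoplus_{e\ge0}W^1_e ,
\]
where $W^i_e$ corresponds to the harmonics of degree $e$ on $\lieq_i$. They depend only on $\tau$.

Let $\epsilon_i$ be the involution of $W$ equal to $(-1)^e$ on $W_e^i$. It is given by evaluation at $-H$. Choose $\omega\in K_1$ with $\Ad(\omega)H=-H$. Since $a_1\omega a_1^{-1}=a(\pi)\omega$, we have
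\begin{equation}\label{eps}
\epsilon_0T=\tau(\omega)T\tau(\omega)^{-1},\qquad \epsilon_1T=\tau(a(\pi))\,\epsilon_0T.
\end{equation}
As $a(\pi)^2=1$, the two involutions commute.

\begin{defn}
A nonzero $T\in W$ is \emph{pure} if it is an eigenvector of both $\epsilon_0$ and $\epsilon_1$. \emph{Bounds} for a pure $T$ are integers $0\le e_i\le E_i$ with $e_i\equiv E_i\pmod 2$ such that
\[
T\in W^i_{e_i}\oplus W^i_{e_i+2}\oplus\dots\oplus W^i_{E_i}\qquad(i=0,1).
\]
\end{defn}

The space $W$ has an orthonormal basis of pure elements. So the functions $(f(\theta),T)$, with $T$ pure, are the entries of $f(\theta)$ in a suitable basis.

\begin{lem}\label{local}
Let $T$ be pure with bounds $e_i,E_i$.
\begin{enumerate}
\item[i)] For $f\in\cC$ we have $f(2\theta_i-\theta)=\epsilon_if(\theta)$, and the $j$-th Taylor coefficient of $f(\theta)$ at $\theta_i$ lies in $\bigoplus_{e\le j}W_e^i$.
\item[ii)] For each integer $j\ge0$ there is $f\in\cC$ with $f(\theta)=\sin^{E_0}\theta\,\cos^{E_1+2j}\theta\;T$.
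\end{enumerate}
\end{lem}

\begin{proof}
i) The function $\tilde f(Y)=f(a_i\exp Y)$ on $\lieq_i$ is smooth and $K_i$-equivariant, which gives the symmetry. Its Taylor term of order $j$ is an equivariant homogeneous polynomial of degree $j$. On the unit sphere this term involves only harmonics of degree at most $j$.

ii) Put $\varphi(\theta)=\sin^{E_0}\theta\cos^{E_1+2j}\theta$. The formula $f(k_1a(\theta)k_2)=\tau(k_1)\varphi(\theta)T\tau(k_2)$, for $0<\theta<\pi/2$, defines a smooth function off the two exceptional orbits. Near $\theta_i$ we can write $\varphi(\theta_i+s)=s^{E_i}\psi(s^2)$ with $\psi$ analytic. Let $T_e(Y)$ be the homogeneous harmonic polynomial attached to the component of $T$ in $W_e^i$. For small $Y\ne0$ in $\lieq_i$ we then have
\[
f(a_i\exp Y)=\psi(\|Y\|^2)\sum_e\|Y\|^{E_i-e}\,T_e(Y).
\]
The exponents $E_i-e$ are even and nonnegative, so the right hand side is smooth at $Y=0$. By the slice theorem $f$ extends to an element of $\cC$. Both $f(\theta)$ and $\varphi(\theta)T$ have the two symmetries in i), so they agree for all real $\theta$.
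\end{proof}

\begin{lem}\label{finite}
If $f\in\cC$ and $f(\theta)$ is a trigonometric polynomial, then $f$ is a finite sum $\sum f_\lambda$ with $f_\lambda\in\cC_\lambda$.
\end{lem}

\begin{proof}
The Laplacian $\Omega$ of $G$ preserves $\cC$. By Harish-Chandra's formula for its radial part \cite[Section 9.1.2]{Wa}, for $\theta\notin\frac\pi2\ZZ$ we have
\[
\Omega f=f''+(m_1\cot\theta+2m_2\cot2\theta)f'+\Bigl(Z_0+\sum_{j=1,2}\frac{Z_j+Z_j'\cos j\theta}{\sin^2j\theta}\Bigr)f,
\]
with constant operators $Z_0,Z_j,Z'_j$ on $W$. The coefficients are rational in $e^{\ii\theta}$. They are bounded at $0$ and $\infty$, and their poles lie on the unit circle. Suppose $f(\theta)$ has degree at most $n$. Since $\Omega f$ is smooth, $(\Omega f)(\theta)$ has no poles on the circle, so it too is a trigonometric polynomial of degree at most $n$. Thus $f$ lies in a finite dimensional $\Omega$-stable space, and it is a finite sum of eigenfunctions of $\Omega$. Each eigenspace of $\Omega$ involves only finitely many $\lambda$, and the Peter--Weyl theorem finishes the proof.
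\end{proof}

\section{The inner product and the main theorem}\label{sec:inner}

The spaces $\cC_\lambda$ are mutually orthogonal for the inner product
\begin{equation}\label{inner}
\langle f_1,f_2\rangle=\int_G\tr(f_1f_2^*)\,dg=\mathrm{const}\int_0^{\pi/2}(f_1(\theta),f_2(\theta))\,\sin^{m_1+m_2}\theta\,\cos^{m_2}\theta\,d\theta ,
\end{equation}
and their sum is dense in the completion of $\cC$. Lemma \ref{lead} bounds the frequencies that occur in $\cC_\lambda$. The next proposition goes in the opposite direction.

\begin{prop}\label{triang}
Let $f\in\cC$ satisfy $f(\theta)=\varphi(\theta)T$, where $0\ne T\in W$ and $\varphi$ is a trigonometric polynomial of degree at most $n$. Then $f_\lambda=0$ whenever $D_\lambda+\delta(\sigma_\lambda,T)>n$.
\end{prop}

\begin{proof}
Suppose not. By Lemma \ref{finite} we can choose a counterexample $\lambda$ with $D_\lambda$ maximal. Consider the component in $W_{\sigma_\lambda}$ of the coefficient of $e^{\ii D_\lambda\theta}$. For $f$ it is zero, because either $D_\lambda>n$ or $\delta(\sigma_\lambda,T)>0$. For $f_\lambda$ it is not zero, by Lemma \ref{lead} ii). Hence it is nonzero for some $f_{\lambda'}$ with $\lambda'\ne\lambda$. Lemma \ref{lead} i) gives
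\[
D_{\lambda'}\ge D_\lambda+\delta(\sigma_{\lambda'},\sigma_\lambda).
\]
By the triangle inequality $D_{\lambda'}+\delta(\sigma_{\lambda'},T)\ge D_\lambda+\delta(\sigma_\lambda,T)>n$, so $\lambda'$ is also a counterexample. Maximality forces $D_{\lambda'}=D_\lambda$, and then $\sigma_{\lambda'}=\sigma_\lambda$. Thus $\lambda'=\lambda$, a contradiction.
\end{proof}

Given a pure $T$ with bounds $e_i,E_i$ and a pair $(D,\sigma)$, put $\delta=\delta(\sigma,T)$ and
\begin{equation}\label{genparam}
\begin{aligned}
d&=\tfrac12(D-\delta-e_0-e_1),& b&=\tfrac12(D+\delta+e_0+e_1+m_1)+m_2,\\
\alpha&=\tfrac12(m_1+m_2-1+e_0+E_0),\quad& \beta&=\tfrac12(m_2-1+e_1+E_1),\\
p&=\tfrac12(E_0-e_0+E_1-e_1)-\delta .
\end{aligned}
\end{equation}
Then $b=d-p+\alpha+\beta+1$. Notice that $p$ does not depend on $D$.

\begin{thm}\label{main}
Let $0\ne\Phi\in\cC_\lambda$, let $T$ be pure with bounds $e_i,E_i$, and use \eqref{genparam} with $(D,\sigma)=(D_\lambda,\sigma_\lambda)$. Then $d$ is an integer and
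\[
(\Phi(\theta),T)=\sin^{e_0}\theta\,\cos^{e_1}\theta\;h(t),\qquad t=\cos^2\theta .
\]
Here $h=0$ if $d<0$ or $p<0$. Otherwise
\[
h(t)=\cF(-d,b;\beta+1;P;t)=\cF(-d,b;\alpha+1;Q;1-t),
\]
with polynomials $P$ and $Q$ of degree at most $p$.

If $E_0\ge2$ and $T$ has a nonzero component in $W^0_{E_0}$, then for infinitely many $\lambda$ there is $\Phi\in\cC_\lambda$ with $d\ge p\ge0$ and $\deg P=p$.
\end{thm}

\begin{proof}
By \eqref{eps} we have $\tau(a(\pi))T=(-1)^{e_0+e_1}T$. So Lemma \ref{lead} iii) shows that $d$ is an integer.

By Lemma \ref{local} i), the trigonometric polynomial $(\Phi(\theta),T)$ has the parity of $e_i$ about $\theta_i$ and vanishes there to order at least $e_i$. It is therefore $\sin^{e_0}\theta\cos^{e_1}\theta\,h(t)$ with $h$ a polynomial. Its frequencies are at most $D-\delta$ by Lemma \ref{lead} i), and at least $-(D-\delta)$ by parity. Hence $\deg h\le d$.

Let $0\le j<d-p$. The inequality $j<d-p$ is the same as $E_0+E_1+2j<D+\delta$. By Proposition \ref{triang}, the function $f$ of Lemma \ref{local} ii) is then orthogonal to $\Phi$. In the variable $t$, formula \eqref{inner} turns $\langle\Phi,f\rangle=0$ into
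\[
\int_0^1h(t)\,t^{\beta+j}(1-t)^\alpha\,dt=0 .
\]
Since $b>0$ and $\alpha,\beta>-1$, Lemma \ref{quasi} gives the two expansions.

For the last assertion, let $f$ be the bounded equivariant function with $f(\theta)=\sin^{E_0-2}\theta\cos^{E_1}\theta\,T$ for $0<\theta<\pi/2$. Its Taylor coefficient of order $E_0-2$ at $0$ is $T$. By Lemma \ref{local} i), $f$ does not extend to an element of $\cC$. Hence for infinitely many $\lambda$ there is $\Phi\in\cC_\lambda$ with $\langle\Phi,f\rangle\ne0$. For these $\Phi$ we have $h\neq0$, so $p\ge0$. Only finitely many $\sigma_\lambda$ can occur, so $D_\lambda\to\infty$, and $d\ge p$ with finitely many exceptions. Now $\langle\Phi,f\rangle$ is a multiple of $\int_0^1h\,t^\beta(1-t)^{\alpha-1}dt$, and Lemma \ref{quasi} gives $\deg P=p$.
\end{proof}

When $d\ge p$, the values $Q(0),\dots,Q(p)$ can be read off from the first $p+1$ Taylor coefficients of $h$ at $t=1$. These coefficients therefore determine the entry, however large $\lambda$ is.

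\section{The noncompact dual}\label{sec:dual}

In this section $K$ is connected, so we leave out $P_N(\RR)$. Let $G'\subset G_\CC$ be the connected subgroup with Lie algebra $\liek+\ii\liep$, and put $H'=-\ii H$. Write the Iwasawa decomposition of $g\in G'$ as $g=\kappa(g)\exp(\eta(g)H')\,n$, where $\log n\in\lieg_1\oplus\lieg_2$. For $D\in\CC$ and $0\ne\psi\in W_\sigma$ consider the Eisenstein integral
\[
\cE_{D,\psi}(g)=\int_Ke^{D\eta(gk)}\,\tau(\kappa(gk))\,\psi\,\tau(k)^{-1}dk .
\]
These functions give the $\tau$-blocks of the principal series. By the subquotient theorem, the irreducible spherical functions of $(G',K)$ are made up of them (see \cite{Wa}).

\begin{thm}\label{noncompact}
Let $T$ be pure with bounds $e_i,E_i$, and define $d,b,\alpha,p$ by \eqref{genparam}. If $p<0$, then $(\cE_{D,\psi}(\exp rH'),T)=0$. If $p\ge0$ and $(-d)_p(b)_p\ne0$, then
\[
(\cE_{D,\psi}(\exp rH'),T)=\sinh^{e_0}r\,\cosh^{e_1}r\;\cF(-d,b;\alpha+1;Q;-\sinh^2r),
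\]
with $\deg Q\le p$. The coefficients of $(-d)_p(b)_p\,Q$ are polynomials in $D$.
\end{thm}

The series is continued analytically to all real $r$. At the finitely many excluded values of $D$ the entry is the limit of the right hand side.

\begin{proof}
Let $D$ be a large integer with $\sigma(a(\pi))=(-1)^D$. We first show that $\cE_{D,\psi}$ is the analytic continuation of an element of $\cC_\lambda$ with $(D_\lambda,\sigma_\lambda)=(D,\sigma)$.

By \eqref{eps}, $\psi$ is a sum of pure elements whose upper bounds add up to an integer congruent to $D$ modulo $2$. So Lemma \ref{local} ii) gives $f\in\cC$ such that $f(\theta)$ has degree $D$ and its coefficient of $e^{\ii D\theta}$ is $\psi$. By Proposition \ref{triang}, only representations with $D_\lambda\le D$ occur in $f$. Taking components in $W_\sigma$, we find $\psi=\hat f_\lambda(D)$ for a $\lambda$ with $(D_\lambda,\sigma_\lambda)=(D,\sigma)$. Thus $\psi$ is a sum of terms $\iota^*\Pi\iota'$, in the notation of the proof of Lemma \ref{lead}. For one such term, the identity $\pi_\lambda(g)\Pi=e^{D\eta(g)}\pi_\lambda(\kappa(g))\Pi$ gives
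\[
\cE_{D,\psi}(g)=\iota^*\pi_\lambda(g)\int_K\pi_\lambda(k)\,\Pi\iota'\,\tau(k)^{-1}dk .
\]
The last integral lies in $\Hom_K(V,V_\lambda)$, which proves the claim.

So for infinitely many $D$ the theorem is Theorem \ref{main} with $\theta=-\ii r$. Now the Taylor coefficients of $\cE_{D,\psi}(\exp rH')$ at $r=0$ are polynomials in $D$, because $\eta$ vanishes on $K$. The assertion for $p<0$ follows. It also follows that, for every $D$, the entry equals $\sinh^{e_0}r\cosh^{e_1}r\sum_jh_j(D)(-\sinh^2r)^j$ near $r=0$, with polynomials $h_j$. Let $Q$ be the polynomial of degree at most $p$ for which
\[
h_j(D)=\frac{(-d)_j(b)_j}{j!\,(\alpha+1)_j}\,Q(j)
\]
holds for $0\le j\le p$. Then $(-d)_p(b)_pQ$ depends polynomially on $D$. For any $j$, the displayed equation multiplied by $(-d)_p(b)_p$ is an identity between polynomials in $D$. It holds for infinitely many $D$, hence for all.
\end{proof}

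\section{The complex projective space}\label{sec:CPN}

Now $G=\U(N+1)$, and we use the notation \eqref{param}. Let $\tau$ be the $K$-type $\mu$ inside $V_\lambda$, and let $T$ be the orthogonal projection of $V$ onto its $\U(N-1)$-component $\nu$. Put
\[
\alpha=\ell+N-1,\qquad t=\cos^2\theta,\qquad z=\sin^2\theta,\qquad \phi(\theta)=(\cos\theta)^{|m|}h(t).
\]

\subsection{The parameters}\label{sub:par}
We have $D_\lambda=\lambda_1-\lambda_{N+1}$, and $\sigma_\lambda$ restricts to $(\lambda_2,\dots,\lambda_N)$ on $\U(N-1)$. The group $M$ is the product of $\U(N-1)$ and the center of $G$. The center acts trivially on $\lieg_1$ and $\lieg_2$. As $\U(N-1)$-modules, $\lieg_1\simeq\CC^{N-1}\oplus(\CC^{N-1})^*$ and $\lieg_2$ is trivial. So tensoring with $\lieg_1$ changes one coordinate of a highest weight by $\pm1$. Two dominant weights can be joined by such steps through their coordinatewise maximum. Hence $\delta(\sigma_\lambda,T)$ is the number $\delta$ of \eqref{param}.

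The group $K_1$ is $\U(N-1)\times\U(1)\times\U(1)$, and conjugation by $a_1$ exchanges the last two factors. The element $\diag(1,\dots,1,\zeta,1)$ rotates $\lieq_1\simeq\CC$ by $\zeta^{\pm1}$ and multiplies $T$ by $\zeta^{-m}$. So $T\in W^1_{|m|}$.

The harmonics of degree $e$ on $\liep\simeq\CC^N$ are the sum of the $\U(N)$-modules $(r,0,\dots,0,-s)$ with $r+s=e$. Every weight of $\End(V)$ has sum zero and first coordinate at most $\ell$. So only modules with $r=s\le\ell$ can occur in $\End(V)$.

Thus $T$ is pure, with bounds $e_0=0$, $E_0=2\ell$ and $e_1=E_1=|m|$. With these bounds \eqref{genparam} reduces to \eqref{param}, with $\alpha$ as above and $\beta=|m|$. Theorem \ref{main} now gives the first assertion of Theorem \ref{mainC}.

\subsection{The multiple sum}
Put $x_i=\mu_i-i$ for $1\le i\le N$, and define nonnegative integers
\begin{align*}
u_i&=\mu_i-\max(\lambda_{i+1},\nu_i)\quad(i<N),& u_N&=\mu_N-\lambda_{N+1},\\
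v_i&=\min(\lambda_i,\nu_{i-1})-\mu_i\quad(i>1),& v_1&=\lambda_1-\mu_1 .
\end{align*}
Let $\bar u=u_1+\dots+u_{N-1}$ and $\bar v=v_2+\dots+v_N$. Then
\[
p=\bar u+\bar v,\qquad m=\bar u+u_N-\bar v-v_1 .
\]
For $\kappa\in\ZZ^N$ with $0\le\kappa_i\le v_i$ set
\[
C_\kappa=\prod_{i<r}\frac{x_i+\kappa_i-x_r-\kappa_r}{x_i-x_r}\;\prod_{i,r=1}^N\frac{(x_i-x_r-v_r)_{\kappa_i}\,(x_i-x_r+u_r+1)_{\kappa_i}}{\bigl((x_i-x_r+1)_{\kappa_i}\bigr)^2}.
\]
No denominator vanishes, since $\mu_i+v_i\le\mu_{i-1}$ for $i>1$.

\begin{prop}\label{GG}
We have $\phi(\theta)=(\cos\theta)^m\sum_\kappa C_\kappa\,z^{|\kappa|}$.
\end{prop}

\begin{proof}
Consider the Gelfand--Tsetlin vectors of $V_\lambda$ whose row $N-1$ is $\nu$ and whose lower rows are fixed. Let $\xi_{x'}$, with $x'=x+\kappa$, be the one whose row $N$ is $\mu+\kappa$. Here $-u_i\le\kappa_i\le v_i$, and $\xi_{x'}=0$ outside this box. Let $X$ and $Y$ be the matrix units in positions $(N,N+1)$ and $(N+1,N)$, and let $\mathbf 1_i$ be the $i$-th unit vector. The Gelfand--Tsetlin formulas \cite[Theorem 2.3]{Mo} read
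\begin{align*}
X\xi_{x'}&=-\sum_i\frac{\prod_{r=1}^{N+1}(x_i'-\lambda_r+r)}{\prod_{r\ne i}(x'_i-x'_r)}\,\xi_{x'+\mathbf 1_i},\\
Y\xi_{x'}&=\sum_i\frac{\prod_{r=1}^{N-1}(x_i'-\nu_r+r)}{\prod_{r\ne i}(x'_i-x'_r)}\,\xi_{x'-\mathbf 1_i}.
\end{align*}
For $0\le\kappa_i\le v_i$, the coefficient of $\xi_{x'}$ in $e^X\xi_x$ and the coefficient of $\xi_x$ in $e^Y\xi_{x'}$ are respectively
\[
(-1)^{|\kappa|}\prod_{i<r}\frac{x_i'-x_r'}{x_i-x_r}\cdot\frac{\prod_{i,r}(x_i-\lambda_r+r)_{\kappa_i}}{\prod_{i,r}(x_i-x_r+1)_{\kappa_i}}
\qquad\text{and}\qquad
\frac{\prod_{i,r}(x_i-\nu_r+r+1)_{\kappa_i}}{\prod_{i,r}(x_i-x_r+1)_{\kappa_i}} .
\]
We prove both by induction on $|\kappa|$, splitting off the step between $x'$ and $x'-\mathbf 1_i$. In both cases the inductive step is the identity
\[
\sum_i\frac{\prod_r(x_i'-x_r)}{\prod_{r\ne i}(x_i'-x_r')}=|\kappa| ,
\]
which is the residue theorem for $\prod_r(\zeta-x_r)/(\zeta-x_r')$.

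The numbers $\lambda_r-r$ and $\nu_r-r-1$ form the same multiset as the numbers $x_r+v_r$ and $x_r-u_r-1$. So the product of the two coefficients is $(-1)^{|\kappa|}C_\kappa$. Finally, $\phi(\theta)$ is the coefficient of $\xi_x$ in $a(\theta)\xi_x$, and
\[
a(\theta)=e^{-\tan\theta\,Y}\,e^{\sin\theta\cos\theta\,X}\,\diag(1,\dots,1,\cos\theta,1/\cos\theta).
\]
The last factor multiplies $\xi_x$ by $(\cos\theta)^m$, and the proposition follows.
\end{proof}

In particular $\phi$ is real. So it does not change when $\lambda,\mu,\nu$ are replaced by their contragredients. This replacement exchanges $u_i$ with $v_{N+1-i}$ and $m$ with $-m$. We may therefore give $m$ whichever sign is convenient.

\subsection{The polynomials $Q$ and $P$}
Put $y_r=x_1-x_r$. Then $y_N=\alpha$, and $y_r-v_r\ge1$ for $r>1$. Also put
\[
A=-v_1-\bar v,\qquad B=\alpha+1+u_N-\bar v .
\]
Then $(A)_{\bar v}(B)_{\bar v}\ne0$. If $m\ge0$, then $A=-d$ and $B=b$. Let $\mathcal B$ be the set of $\kappa$ with $\kappa_1=0$ and $0\le\kappa_i\le v_i$ for $i>1$. For $\kappa\in\mathcal B$ define
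\[
R_\kappa(s)=\prod_{r=1}^{N-1}\frac{(s+y_r+1)_{u_r}}{(y_r+1)_{u_r}}\;\prod_{r=2}^N\frac{(s+y_r-\kappa_r)\,(y_r-v_r)_{v_r+1}}{(y_r-\kappa_r)\,(s+y_r-v_r)_{v_r+1}},
\]
and consider the rational function
\begin{equation}\label{Q}
Q(j)=\sum_{\kappa\in\mathcal B}C_\kappa\,R_\kappa(j-|\kappa|)\,(-j)_{|\kappa|}(-j-\alpha)_{|\kappa|}\,\frac{(j+A)_{\bar v-|\kappa|}(j+B)_{\bar v-|\kappa|}}{(A)_{\bar v}(B)_{\bar v}} .
\end{equation}
The set $\mathcal B$ does not depend on $\lambda_1$ or $\lambda_{N+1}$. For $N=2$ this is a single sum.

\begin{thm}\label{thmQ}
The function $Q$ is a polynomial of degree at most $p$, and
\[
\phi(\theta)=(\cos\theta)^m\,\cF(A,B;\alpha+1;Q;\sin^2\theta).
\]
Moreover $Q(-\alpha)\ne0$ if $u_N\ge\bar v$.
\end{thm}

\begin{proof}
Let $F_j=\sum_{|\kappa|=j}C_\kappa$. For $\kappa\in\mathcal B$ and $0\le s\le v_1$, separating the factors with $i=1$ gives
\[
C_{\kappa+s\mathbf 1_1}=C_\kappa\,R_\kappa(s)\,\frac{(A+\bar v)_s(B+\bar v)_s}{s!\,(\alpha+1)_s}.
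\]
The right hand side vanishes for $s>v_1$. Taking $s=j-|\kappa|$ and summing over $\mathcal B$, we obtain
\begin{equation}\label{Fj}
F_j=\frac{(A)_j(B)_j}{j!\,(\alpha+1)_j}\,Q(j)
\end{equation}
for $j\ge\bar v$.

Now let $v_1$ and $u_N$ vary, keeping the other data fixed. Each $F_j$ is a polynomial in $(v_1,u_N)$. So is $(A)_{\bar v}(B)_{\bar v}Q$, with coefficients that are fixed rational functions of $j$. Suppose $m\ge0$. By Theorem \ref{main} and Subsection \ref{sub:par}, \eqref{Fj} holds for all $j\ge0$ with some polynomial $\tilde Q$ of degree at most $p$ in place of $Q$. Then $Q=\tilde Q$ at the $v_1+1$ integers $\bar v\le j\le d$. The numerator and denominator of $Q$ have bounded degrees, so $Q=\tilde Q$ when $v_1$ is large.

The pairs $(v_1,u_N)$ with $v_1$ large and $m\ge0$ are Zariski dense in $\CC^2$. Hence $(A)_{\bar v}(B)_{\bar v}Q$ is always a polynomial in $j$ of degree at most $p$. For the same reason \eqref{Fj}, multiplied by $(A)_{\bar v}(B)_{\bar v}$, holds identically for every $j\ge0$. With Proposition \ref{GG} this proves the formula for $\phi$.

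The poles of $R_\kappa(s)$ satisfy $s\ge-\alpha$. So for $\kappa\neq0$ the term of \eqref{Q} vanishes at $j=-\alpha$, because of the factor $(-j-\alpha)_{|\kappa|}$. The remaining term gives
\[
Q(-\alpha)=\frac{(A-\alpha)_{\bar v}\,(u_N-\bar v+1)_{\bar v}}{(A)_{\bar v}(B)_{\bar v}}\prod_{r=1}^{N-1}\frac{(y_r-\alpha+1)_{u_r}}{(y_r+1)_{u_r}}\prod_{r=2}^N\frac{(y_r-v_r)_{v_r}}{(y_r-\alpha-v_r)_{v_r}} .
\]
We have $y_r+u_r<\alpha$ for $r<N$. So no factor vanishes when $u_N\ge\bar v$.
\end{proof}

\begin{thm}\label{thmP}
Suppose $d\ge p$, and let $\Delta Q(j)=Q(j+1)-Q(j)$.
\begin{enumerate}
\item[i)] If $m\ge0$, the polynomial $P$ of Theorem \ref{mainC} is
\[
P(j)=(-1)^d\sum_{r=0}^p\binom\alpha r\frac{(m+1)_{d-p+r}}{(\alpha+1-r)_d}\,(\Delta^rQ)(-\alpha)\,(j+m+1-p+r)_{p-r},
\]
and it has degree exactly $p$.
\item[ii)] If $m\le0$ and $q_p$ is the coefficient of $j^p$ in $Q$, then
\[
h(0)=(-1)^d\,\frac{(d+|m|)!}{|m|!\,(\alpha+1)_{d-p}}\;q_p .
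\]
\end{enumerate}
\end{thm}

\begin{proof}
i) Newton's formula gives $Q(j)=\sum_r\binom{j+\alpha}r(\Delta^rQ)(-\alpha)$. Since $p\le\ell<\alpha$, we have $\binom{j+\alpha}r/(\alpha+1)_j=\binom\alpha r/(\alpha+1-r)_j$ for $0\le r\le p$. Hence
\[
h(t)=\sum_{r=0}^p\binom\alpha r(\Delta^rQ)(-\alpha)\;{}_2F_1\left(\begin{smallmatrix}-d,\;b\\ \alpha+1-r\end{smallmatrix};1-t\right).
\]
By the Chu--Vandermonde sum, for $j\le d$ the coefficient of $t^j$ in the $r$-th Gauss function is
\[
(-1)^d\,\frac{(-d)_j(b)_j}{j!\,(\alpha+1-r)_d}\,(j+m+1-p+r)_{d-j}.
\]
The formula for $P$ now follows from the identity
\[
(m+1)_j\,(j+m+1-p+r)_{d-j}=(m+1)_{d-p+r}\,(j+m+1-p+r)_{p-r}.
\]
The coefficient of $j^p$ in $P$ is $(-1)^dQ(-\alpha)(m+1)_{d-p}/(\alpha+1)_d$. It is not zero, because $u_N-\bar v=m+d-p\ge0$.

ii) Here $-A=d+|m|$ and $B=\alpha+1+d-p$. Also $\sum_jF_j(1-t)^j=t^{|m|}h(t)$. Comparing coefficients of $t^{|m|}$ and using \eqref{Fj}, we get
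\[
h(0)=(-1)^m\sum_j\frac{(A)_j}{j!}\binom j{|m|}\frac{(j+\alpha+1)_{d-p}}{(\alpha+1)_{d-p}}\,Q(j).
\]
Now apply \eqref{diff}.
\end{proof}

Since we may assume $m\ge0$, part i) completes the proof of Theorem \ref{mainC}. The uniqueness of $P$ is contained in Lemma \ref{quasi}.

\begin{rem}
The same formula holds on the complex hyperbolic space. Let $\psi$ be $\dim V/\dim\sigma_\lambda$ times the projection onto $\sigma_\lambda$, so that $\cE_{D,\psi}(1)=I$, and let $D=D_\lambda+2w$. For large integers $w$, the proof of Theorem \ref{noncompact} identifies $\cE_{D,\psi}$ with the spherical function of $\lambda+w(1,0,\dots,0,-1)$. Its Taylor coefficients and the $F_j$ are polynomials in $w$. So, for every $w\in\CC$ with $(A)_{\bar v}(B)_{\bar v}\ne0$, the entries of $\cE_{D,\psi}(\exp rH')$ are given by Theorem \ref{thmQ}, with $\theta=-\ii r$ and with $v_1+w$, $u_N+w$ in place of $v_1$, $u_N$.
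\end{rem}

\section{The complex projective plane}\label{sec:plane}

We translate to the notation of \cite{GPT}. There the $K$-type is $(n,\ell)$, and the spherical functions are indexed by integers $w\ge0$ and $0\le k\le\ell$ with $w+n+k\ge0$. Their components are indexed by $0\le i\le\ell$. By \cite[Section 9]{GPT} the corresponding weights are
\[
\lambda=(w+n+\ell,\;n+k,\;-w-k),\qquad\mu=(n+\ell,\;n),\qquad\nu=n+i .
\]
Thus $m=n+\ell-i$ and $p=\ell-|i-k|$. The functions in the conjectures are $H_i^k(t)=t^{-m/2}\phi$, which we normalize by $H_i^k(1)=1$. Write $i\wedge k=\min(i,k)$ and $i\vee k=\max(i,k)$.

\begin{thm}\label{plane}
For all $n\in\ZZ$ and $\ell\ge0$ there is a polynomial $P$ of degree at most $\ell-|i-k|$ such that
\[
H_i^k(t)=\begin{cases}
\cF(-w-i\wedge k,\;w+n+\ell+k+2-i\wedge k;\;m+1;\;P;\;t),& m\ge0,\\[2pt]
t^{-m}\,\cF(-w-m-i\wedge k,\;w+2+i\vee k;\;1-m;\;P;\;t),& m<0.
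\end{cases}
\]
If $n\ge0$, then
\begin{equation}\label{H0}
H_i^k(0)=\frac{(-1)^{w+\ell+i+k}\,(w+n+k)!\;\ell!}{(\ell+2)_w\,(n+\ell-i)!\;i!\;k!}\;
{}_4F_3\left(\begin{smallmatrix}i-\ell,\;k-\ell,\;w+1,\;-w-n-k-\ell-1\\ 1,\;-\ell,\;-\ell\end{smallmatrix};1\right),
\end{equation}
where the series is summed up to the index $\ell-i\vee k$.
\end{thm}

\begin{proof}
The first assertion is the case $N=2$ of Theorem \ref{mainC}.

Let $n\ge0$, so that $m\ge0$ and $d-p=w-(\ell-i\vee k)$. Suppose first that $d\ge p$. We apply Theorem \ref{thmP} ii) to the contragredient weights, for which
\[
(u_1,u_2,v_1,v_2)=(i\wedge k,\;w,\;w+n+k,\;\ell-i\vee k).
\]
Letting $j\to\infty$ in \eqref{Q}, we find
\[
q_p=\frac{\ell!}{(A)_{v_2}(B)_{v_2}\,u_1!\,(\ell-v_2)!}\;
{}_4F_3\left(\begin{smallmatrix}-v_2,\;u_1-\ell,\;u_2+1,\;-v_1-\ell-1\\ 1,\;-\ell,\;-\ell\end{smallmatrix};1\right).
\]
Here $(A)_{v_2}=(-1)^{v_2}(d+|m|)!/v_1!$ and $(\alpha+1)_{d-p}(B)_{v_2}=(\ell+2)_w$. This gives \eqref{H0} for $w\ge\ell-i\vee k$. In particular it gives \eqref{H0} for all $w\ge0$ when $i=\ell$.

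For the remaining $w$ we use \cite[Theorems 10.2 and 10.3]{GPT}. They say that $(H_i^k(0))_i$ is an eigenvector of a matrix $L$ whose eigenspaces are one dimensional. The matrix and the eigenvalue depend polynomially on $w$. Let $\xi_i(w)$ be the ${}_4F_3$ in \eqref{H0} multiplied by $(-1)^i/((n+\ell-i)!\,i!)$. The vector $\xi(w)$ is polynomial in $w$ and satisfies the eigenvalue equation for $w\ge\ell$, hence for all $w$. Since $\xi_\ell(w)\ne0$, the vector $(H_i^k(0))_i$ is a multiple of $\xi(w)$ for every $w\ge0$. The factor is fixed by the component $i=\ell$, and \eqref{H0} follows.
\end{proof}

Together with \eqref{shift}, the theorem proves Conjecture 11.1 of \cite{GPT} for all $(n,\ell)$.

Conjecture 11.2 concerns $n\ge0$. Its statements about eigenvalues and eigenvectors are covered by \cite[Sections 9 and 10]{GPT}. The open part is that $H_i^k(t)$ equals $H_i^k(0)$ times a ${}_{p+2}F_{p+1}$, with $p=\ell-|i-k|$ and with the three parameters of Theorem \ref{plane}. We may take $P$ of degree exactly $p$. For $d\ge p$ this is part of Theorem \ref{mainC}. For $d<p$ we can add to $P$ any polynomial divisible by $j(j-1)\cdots(j-d)$ without changing the series. Since $P(0)=H_i^k(0)$, the conjectured formula holds whenever $H_i^k(0)\ne0$. It fails when $H_i^k(0)=0$, because $H_i^k(1)=1$.

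The ${}_4F_3$ in \eqref{H0} is a polynomial of degree exactly $\ell-i\vee k$ in $w(w+n+k+\ell+2)$. So for given $n,\ell,i,k$ there are at most $\ell-i\vee k$ exceptional values of $w$. They do occur. For $\ell=2$, $i=k=1$ and $n=w=0$, Proposition \ref{GG} gives $H_1^1(t)=t$. The form \eqref{defF} used in Theorem \ref{plane} holds without exception.

\end{document}
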